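\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lp}{\text{\rm\pounds}}
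\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A complete set of functional equations for finite multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakugawa and Seki proved functional equations which relate finite multiple polylogarithms (FMPs) at $t$ and $1-t$, and star FMPs to non-star ones. We prove an explicit functional equation, modulo every power of $p$, for FMPs and their products at arbitrary rational functions. Conversely, we prove that every polynomial relation among FMPs of rational functions in any number of variables follows from this equation, trivial relations, and relations among special values. We also give a basis of the algebra of FMPs on the moduli spaces $M_{0,d+3}$. For algebraic arguments, we determine all relations modulo $p$ and lower weight.
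\end{abstract}

\maketitle

\section{Introduction}

The finite multiple zeta values (FMZVs) of Kaneko and Zagier \cite{KZ} are multiple harmonic sums truncated at $p-1$, considered for all large primes $p$ at once. Finite polylogarithms go back to Kontsevich, Elbaz-Vincent and Gangl \cite{EG}. The finite multiple polylogarithms of Sakugawa and Seki \cite{SS} contain both. We write them in a homogeneous form. For a commutative ring $R$ and $n\geq1$, put
\[
\cA_{n,R}:=\Bigl(\prod_pR/p^nR\Bigr)\Big/\Bigl(\bigoplus_pR/p^nR\Bigr),\qquad \cA_n:=\cA_{n,\Z},\qquad \cA:=\cA_1,
\]
and write $\bp:=(p)_p$ and $u^{\bp}:=(u^p)_p$.

\begin{definition}
For $\bu=(u_0,\dots,u_r)$ with $r\geq1$, put
\[
L_p(\bu):=\sum_{p>m_1\geq\cdots\geq m_r\geq1}\frac{u_0^{p-m_1}u_1^{m_1-m_2}\cdots u_r^{m_r}}{m_1\cdots m_r},
\]
and put $L_p(u_0):=u_0^p$. If $u_i\in R$, we call $L(\bu):=(L_p(\bu)\bmod p^n)_p\in\cA_{n,R}$ a {\em finite multiple polylogarithm} (FMP) of weight $r$.
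\end{definition}

Every FMP in \cite{SS} is a signed sum of these. We recall the notation of \cite{SS} in Subsection \ref{ss:notation}. The main theorem of that paper is the following.

\begin{theorem}[Sakugawa and Seki {\cite[Theorem 1.3]{SS}}]
Let $\Bbbk=(k_1,\dots,k_s)$ be an index, $\Bbbk^\vee$ its Hoffman dual and $\overline{\Bbbk}$ its reverse. Then
\begin{align}
\widetilde{\Lp}^{\star}_{\cA,\Bbbk}(t)&=\widetilde{\Lp}^{\star}_{\cA,\Bbbk^\vee}(1-t)-\zeta^\star_{\cA}(\Bbbk^\vee),\label{SS1}\\
(-1)^{s-1}\Lp_{\cA,\Bbbk}(t)&=\widetilde{\Lp}^{\star}_{\cA,\overline{\Bbbk}}(t)+\sum_{j=1}^{s-1}(-1)^j\Lp_{\cA,(k_1,\dots,k_j)}(t)\zeta^\star_{\cA}(k_s,\dots,k_{j+1}).\label{SS2}
\end{align}
\end{theorem}

They also proved multi-variable versions, modulo $p^2$ for \eqref{SS1} and modulo $p^n$ for \eqref{SS2}. Seki \cite{Se} lifted the former to all $n$. Kawamura \cite{Ka} treated this duality by iterated integrals and found its counterpart for symmetric multiple polylogarithms. Ono and Yamamoto \cite{OY} proved a shuffle formula modulo $p$ for a one-variable variant of FMPs, from which Ono \cite{O} derived further equations between $t$ and $1-t$. In depth one and modulo $p$, linear equations can be obtained by differentiating those of the usual polylogarithms \cite{EG,Be}.

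In this paper we replace $1-t$ by an arbitrary rational function, and we prove that the resulting list of equations is complete. For $a\in\PP^1$, put $\xi_a(x):=1/(x-a)$ if $a\neq\infty$ and $\xi_\infty(x):=x$. If $f$ has at most a simple pole at $a$, put $\rho_a(f):=(f/\xi_a)(a)$. We write
\[
L_a(c_0,\dots,c_r):=L(\xi_a(c_0),\dots,\xi_a(c_r))
\]
and extend this multilinearly to divisors, dropping the terms in which some $c_i$ equals $a$.

\begin{theorem}[Main Theorem]\label{main}
Let $n$ be any positive integer.
\begin{enumerate}
\item[(i)] Let $K$ be an algebraically closed field of characteristic $0$, and let $u_1,\dots,u_r\in K$ with $r\geq1$. Let $f\in K(x)$ be non-constant with only simple poles, and let $\fd_u$ be the divisor of $f-u$. Then, modulo $p^n$,
\[
L(u_1,\dots,u_r,f(y))-\sum_{f(a)=\infty}\rho_a(f)^{\bp}\sum_{i=0}^{n-1}\bp^iL_a(\{\fd_0\}^i,\fd_{u_1}-\fd_0,\fd_{u_2},\dots,\fd_{u_r},y)
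\]
does not depend on $y\in\PP^1(K)\setminus f^{-1}(\infty)$. An explicit equation of this kind holds for every product of FMPs whose arguments are rational functions of $y$, after multiplication by a suitable $g(y)^{\bp}$.
\item[(ii)] Let $k$ be a field of characteristic $0$. Every polynomial relation modulo $p^n$ among FMPs with arguments in $k(t_1,\dots,t_d)$ follows from the equations in {\rm(i)}, trivial relations such as homogeneity, and relations among FMPs with arguments in $k$.
\end{enumerate}
\end{theorem}

The precise statements are Theorem \ref{thmA}, Lemma \ref{simplify} and Theorem \ref{thmB}. The case $f=1-x$ of (i) is the duality \eqref{SS1}, for all $n$ and in several variables.

For the arguments considered in \cite{SS}, the only constants needed are FMZVs, and we obtain a basis. In one variable the result reads as follows.

\begin{theorem}[cf.\ Theorem \ref{thmC}]
Let $\cR_0\subset\cA_n$ be the $\Q$-algebra generated by $\bp$ and the FMZVs. Consider the $\cR_0$-algebra generated by all $L(\bu)$ with $\bu\in\{0,1,\tau\}^{r+1}$, where $r\geq0$ and $\tau$ is one of the six cross-ratios of $0,1,\infty,t$. It is a free module over $\cR_0[t^{\pm\bp},(1-t^{\bp})^{-1}]$, with basis consisting of $1$ and all $\widetilde{\Lp}^{\star}_{\cA_n,\Bbbk}(t)$.
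\end{theorem}

For algebraic arguments and $n=1$, we show that FMPs satisfy, modulo lower weight, exactly the relations of their symbols. After adjoining the logarithms of the variables, these symbols generate the whole algebra of symbols of the usual multiple polylogarithms (Theorem \ref{thmD}). We do not know whether Theorem \ref{main} (ii) itself extends to algebraic arguments. We also do not determine the relations among special values.

Several ideas are borrowed from the usual multiple polylogarithms. Lemma \ref{diff} is a truncated form of Goncharov's differential formula \cite[Theorem 2.1]{G1}. The operators $\partial_c$, and the expansion of a function by its iterated derivatives, follow the confluence relations of Hirose and Sato \cite{HS}. Theorem \ref{thmC} is an analogue of Brown's description of iterated integrals on $M_{0,d+3}$ \cite{Br}. A model for Theorem \ref{thmB} is Wojtkowiak's theorem \cite{W} on dilogarithms of rational functions of one variable. The feature special to FMPs is that a pole of order at most $p$ is determined by leading coefficients (Lemma \ref{principal}).

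Section \ref{s:poly} contains two polynomial identities. We deduce the functional equation from them in Section \ref{s:fe}. In Section \ref{s:complete} we prove its completeness and construct the basis. Section \ref{s:symbol} treats algebraic arguments.

\section{Identities for truncated multiple polylogarithms}\label{s:poly}

\subsection{Notations}\label{ss:notation}
We write $\{u\}^i$ for $i$ repetitions of $u$, and $\bu^{(j)}$ for the tuple $\bu=(u_0,\dots,u_r)$ with $u_j$ deleted. The polynomial $L_p(\bu)\in\Z_{(p)}[\bu]$ is homogeneous of degree $p$. It is divisible by its first entry and by its last entry.

For an index $\Bbbk=(k_1,\dots,k_s)$, the shuffle star FMP of \cite{SS} is
\[
\Lp^{\mathrm{sh},\star}_{\cA_n,\Bbbk}(t_1,\dots,t_s)=L(1,\{0\}^{k_1-1},t_1,\dots,\{0\}^{k_s-1},t_s).
\]
Its non-star version $\Lp^{\mathrm{sh}}_{\cA_n,\Bbbk}$ is obtained by replacing each entry $t_i$ with $i<s$ by the formal difference $(t_i)-(0)$. The harmonic versions are obtained by substituting $t_1\cdots t_i$ for $t_i$. With or without the star, $\Lp_{\cA_n,\Bbbk}(t)$, $\widetilde{\Lp}_{\cA_n,\Bbbk}(t)$ and $\zeta_{\cA_n}(\Bbbk)$ are the values of the shuffle version at $(\{t\}^s)$, $(\{1\}^{s-1},t)$ and $(\{1\}^s)$.

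\subsection{The differential equation and principal parts}

\begin{lemma}\label{diff}
We have
\begin{equation}\label{eq:diff}
\begin{split}
\dd L_p(\bu)={}&pL_p(\bu)\dlog u_0+\sum_{j=1}^r\bigl(L_p(\bu^{(j-1)})-L_p(\bu^{(j)})\bigr)\dlog(u_j-u_{j-1})\\
&-L_p(\bu^{(0)})\dlog u_1+L_p(\bu^{(r)})\dlog u_{r-1},
\end{split}
\end{equation}
where only the first term is present if $r=0$. With the convention $\dlog0=0$, this holds for elements $u_i$ of any $\Z_{(p)}$-algebra such that each $u_i$ and each $u_i-u_j$ is zero or a unit.
\end{lemma}

\begin{proof}
Let $r\geq1$, and let $M_j$ be the sum defining $L_p(\bu)$ with its summand multiplied by $m_j$. Then
\[
\dd L_p(\bu)=pL_p(\bu)\dlog u_0+\sum_{j=1}^rM_j\dlog(u_j/u_{j-1}).
\]
Summing the geometric progression in $m_j$, we get
\[
M_j=\frac{u_jL_p(\bu^{(j-1)})-u_{j-1}L_p(\bu^{(j)})}{u_j-u_{j-1}}-\delta_{j,1}L_p(\bu^{(0)})-\delta_{j,r}L_p(\bu^{(r)}).
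\]
The last two terms remove the values $m_1=p$ and $m_r=0$. The product of the fraction with $\dlog(u_j/u_{j-1})$ is
\[
L_p(\bu^{(j-1)})\dlog\frac{u_j-u_{j-1}}{u_{j-1}}-L_p(\bu^{(j)})\dlog\frac{u_j-u_{j-1}}{u_j}.
\]
The terms $L_p(\bu^{(j)})\dlog u_j$ telescope, and \eqref{eq:diff} follows. Each term of \eqref{eq:diff} has the form $P\dlog g=(P/g)\,\dd g$, where $g$ divides $P$ in $\Z_{(p)}[\bu]$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{principal}
Let $B$ be a $\Z_{(p)}$-algebra and $M$ an abelian group. For $c$ in a finite set, let $b_c\in B$ and let $X_c$ be an endomorphism of $M$. Assume that all sufficiently long products of the $X_c$ vanish. Let $\phi\colon M\to B(\!(\xi^{-1})\!)$ be an additive map such that
\[
\phi(v)=\sum_{j\leq p}\alpha_j(v)\xi^j,\qquad \frac{\dd\phi(v)}{\dd\xi}=\sum_c\frac{\phi(X_cv)}{\xi-b_c}.
\]
Then
\[
\sum_{j=1}^p\alpha_j(v)\xi^j=\sum_{r\geq0}\sum_{c_1,\dots,c_r}L_p(b_{c_1},\dots,b_{c_r},\xi)\,\alpha_p(X_{c_1}\cdots X_{c_r}v).
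\]
\end{lemma}

\begin{proof}
Let $0<j<p$. Comparing the coefficients of $\xi^{j-1}$ gives
\[
\alpha_j(v)=\frac1j\sum_c\sum_{i=j}^pb_c^{\,i-j}\alpha_i(X_cv).
\]
Substitute this formula repeatedly into its terms with $i<p$. The process stops by the assumption on the $X_c$, and gives
\[
\alpha_j(v)=\sum_{r\geq1}\sum_{c_1,\dots,c_r}\ \sum_{p>m_1\geq\cdots\geq m_r=j}\frac{b_{c_1}^{p-m_1}\cdots b_{c_r}^{m_{r-1}-m_r}}{m_1\cdots m_r}\,\alpha_p(X_{c_1}\cdots X_{c_r}v).
\]
Multiply by $\xi^j$ and sum over $j$. The remaining term $\alpha_p(v)\xi^p$ is the term $r=0$.
\end{proof}

\section{Functional equations of finite multiple polylogarithms}\label{s:fe}

\subsection{The ring $\cA_n(K)$}
All fields below have characteristic $0$. For a field $K$, put
\[
\cA_n(K):=\varinjlim_R\cA_{n,R},\qquad\cA(K):=\cA_1(K),
\]
where $R$ runs over the finitely generated subrings of $K$. This is an algebra over $K$ and over $\cA_n$, and every derivation of $K$ acts on it componentwise. FMPs with arguments in $K$ are elements of $\cA_n(K)$.

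\begin{lemma}\label{ring}
\begin{enumerate}
\item[(i)] We have $\cA_n(K)/(\bp)=\cA(K)$. For $n\geq2$, multiplication by $\bp$ induces an injection $\cA_{n-1}(K)\to\cA_n(K)$.
\item[(ii)] The map $\cA_n(K)\to\cA_n(K')$ is injective for $K\subset K'$. So is the map $\cA_{n,\Z[t_1,\dots,t_d]}\to\cA_n(\Q(t_1,\dots,t_d))$.
\item[(iii)] The localizations of $\cA(K)$ at its minimal primes are fields, and $\cA(K)$ embeds in their product.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $R$ is torsion-free. For finitely generated domains $R\subset R'$, generic freeness gives $g\in R\setminus\{0\}$ such that $R'[1/g]$ is faithfully flat over $R[1/g]$. This proves the first assertion of (ii). The second holds because a non-zero polynomial is a non-zero-divisor modulo $p^n$ for almost all $p$. Finally, the subrings $R$ which are smooth over $\Z$ are cofinal, and $R/pR$ is reduced for them. Hence $\cA(K)$ is reduced, which gives (iii).
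\end{proof}

\subsection{Definitions and the functional equation}
Fix $n$, and fix a ring of coefficients $\Lambda$ with $\Q[\bp]\subset\Lambda\subset\cA_n$.

\begin{definition}
Let $\cP(K)$ be the polynomial ring over $\Lambda$ in the variables $[\bu]=[u_0,\dots,u_r]$, where $r\geq0$ and $u_i\in K$. We call $[\bu]$ a {\em word} of weight $r$. Let $L\colon\cP(K)\to\cA_n(K)$ be the $\Lambda$-algebra homomorphism $[\bu]\mapsto L(\bu)$. The following elements of its kernel are called the {\em trivial relations}:
\[
[1]-1,\quad[0,u_1,\dots,u_r],\quad[u_0,\dots,u_{r-1},0],\quad[gu_0,\dots,gu_r]-[g][\bu].
\]
\end{definition}

Coefficients such as $t^{\bp}$ are included in $\cP(K)$ as words of weight $0$. In the rest of this section $K$ is algebraically closed. For $c\in\PP^1(K)$, we define a $\Lambda$-linear derivation $\partial_c$ of $\cP(K(x))$ by
\[
\begin{split}
\partial_c[\ff]:={}&\bp\ord_c(f_0)[\ff]+\sum_{j=1}^r\ord_c(f_j-f_{j-1})\bigl([\ff^{(j-1)}]-[\ff^{(j)}]\bigr)\\
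&-\ord_c(f_1)[\ff^{(0)}]+\ord_c(f_{r-1})[\ff^{(r)}].
\end{split}
\]
Here $\ord_c(0):=0$, and only the first term is present if $r=0$. For $\bc=(c_1,\dots,c_r)$, put $\partial_{\bc}:=\partial_{c_1}\cdots\partial_{c_r}$ and $[\bc,y]_a:=[\xi_a(c_1),\dots,\xi_a(c_r),\xi_a(y)]$.

\begin{definition}
A product of words over $K(x)$ is {\em simple} if all its entries have at most simple poles on $\PP^1$ and no two of its factors have a pole in common. A $\Lambda$-linear combination $W$ of simple products is also called simple. Its {\em poles} are the poles of its entries. If $y$ is not a pole, then $W(y)\in\cP(K)$ is obtained by putting $x=y$.

Let $W$ be a simple product and $a\in\PP^1(K)$. If a factor $[f_0,\dots,f_r]$ has a pole at $a$, we obtain $\rho_aW\in\cP(K)$ by replacing it with $[\rho_a(f_0),\dots,\rho_a(f_r)]$ and putting $x=a$ in the other factors. Otherwise we put $\rho_aW:=0$. We extend $\rho_a$ linearly.
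\end{definition}

The operators $\partial_c$ preserve simple elements. For a simple $W$ and points $y,z\in\PP^1(K)$ which are not poles of $W$, put
\begin{equation}\label{eq:E}
\cE(W;y,z):=W(y)-W(z)-\sum_a\sum_{\bc}\bigl([\bc,y]_a-[\bc,z]_a\bigr)\,\rho_a\partial_{\bc}W\in\cP(K).
\end{equation}
Here $a$ runs over the poles of $W$, and $\bc$ runs over all finite sequences in $\PP^1(K)\setminus\{a\}$, including the empty one. The sum is finite. Indeed, only finitely many $\partial_c$ contribute, and each of them lowers the weight or multiplies by $\bp$.

\begin{theorem}\label{thmA}
We have $L(\cE(W;y,z))=0$ in $\cA_n(K)$.
\end{theorem}

\begin{proof}
We may assume that $W$ is a simple product. Let $M$ be the $\Z[\bp]$-span of the products obtained from $W$ by deleting entries, leaving at least one in each factor. Then $M$ is stable under the $\partial_c$, and sufficiently long products of the $\partial_c$ vanish on it.

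Let $\mathcal G$ be the set of non-zero entries and non-zero differences of entries of $W$. Choose a finite set $S\subset\PP^1(K)$ containing $\infty,y,z$ and all zeros and poles of the elements of $\mathcal G$. Choose a finitely generated ring $R\subset K$ containing the finite points of $S$, in which their non-zero differences and the leading coefficients of the elements of $\mathcal G$ are units.

Fix $p$ and put $B=R/p^nR$. The points of $S$ are disjoint sections of $\PP^1_B$. Replacing $[\ff]$ by $L_p(\ff)$ and $\bp$ by $p$, we attach to $v\in M$ a function $\phi(v)$ on $\PP^1_B$ which is regular outside the poles of $W$.

Let $a$ be a pole and $\xi=\xi_a$. Each $g\in\mathcal G$ is a unit of $R$ times $\prod_{c\neq a}(\xi-\xi(c))^{\ord_cg}$. Hence Lemma \ref{diff} gives
\[
\frac{\dd\phi(v)}{\dd\xi}=\sum_{c\in S\setminus\{a\}}\frac{\phi(\partial_cv)}{\xi-\xi(c)}.
\]
At most one factor of a simple product has a pole at $a$. For that factor we have $L_p(\ff)=\xi^pL_p(\ff/\xi)$, and $\ff/\xi$ is regular at $a$. Thus $\phi(v)$ has a pole of order at most $p$ at $a$, and the coefficient of $\xi^p$ is $L_p(\rho_av)$. By Lemma \ref{principal}, the principal part of $\phi(W)$ at $a$ is
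\[
\sum_{\bc}L_p([\bc,x]_a)\,L_p(\rho_a\partial_{\bc}W).
\]
After subtracting all principal parts from $\phi(W)$, we get a regular function on $\PP^1_B$. It is constant, so its values at $y$ and $z$ agree.
\end{proof}

Every expression can be brought to a form to which Theorem \ref{thmA} applies.

\begin{lemma}\label{simplify}
Let $k$ be a field and $W\in\cP(k(x))$. There is $g\in k(x)^\times$ such that $[g]W$ is congruent, modulo the trivial relations, to a simple $W'\in\cP(k(x))$ whose poles are positive integers.
\end{lemma}

\begin{proof}
After inserting factors $[1]$, we may assume that each product in $W$ has exactly $q$ factors. Let $P\in k[x]$ be a common denominator of all entries $f$, and let $e$ bound the degrees of the polynomials $Pf$. Choose $Q_1,\dots,Q_q\in\Q[x]$ of degree $e$ whose roots are $qe$ distinct positive integers. In each product, multiply the entries of the $j$-th factor by $P/Q_j$. This gives $W'$, with $g=P^q/(Q_1\cdots Q_q)$.
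\end{proof}

\subsection{Functional equations for a rational substitution}

\begin{proof}[Proof of Theorem $\ref{main}$ {\rm(i)}]
Apply Theorem \ref{thmA} to $W=[u_1,\dots,u_r,f]$. Constant words are killed by $\partial_c$ and $\rho_a$. Modulo such words, we have
\begin{align*}
\partial_c[u_1,\dots,u_j,f]&\equiv\ord_c(f-u_j)[u_1,\dots,u_{j-1},f]\qquad(j\geq2),\\
\partial_c[u_1,f]&\equiv(\ord_c(f-u_1)-\ord_cf)[f],\\
\partial_c[f]&=\bp\ord_c(f)[f].
\end{align*}
Moreover $L(\rho_a[u_1,\dots,u_j,f])=0$ for $j\geq1$, and $L(\rho_a[f])=\rho_a(f)^{\bp}$. This gives the formula. The last assertion is Theorem \ref{thmA} combined with Lemma \ref{simplify}.
\end{proof}

\begin{example}
Take $f=1-x$, $u_1=1$ and $u_{j+1}=1-t_j$, and compare $y=t_r$ with $y=0$. We get
\begin{multline*}
L(1,1-t_1,\dots,1-t_r)-L(1,1-t_1,\dots,1-t_{r-1},1)\\
=\sum_{i=0}^{n-1}\bp^i\bigl(L(\{1\}^{i+1},t_1,\dots,t_r)-L(\{1\}^i,0,t_1,\dots,t_r)\bigr).
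\end{multline*}
For $n=1$ and $t_1,\dots,t_{r-1}\in\{0,1\}$ this is \eqref{SS1}. For $n=2$ it is \cite[Theorem 3.12]{SS}. For general $n$ it is the relation underlying the $\bp$-adic duality in \cite[Section 4]{Se}.
\end{example}

\begin{example}
The function $\Lp_{\cA_n,\Bbbk}(x)$ comes from a signed sum of words $[1,f_1,\dots,f_r]$ with $f_i\in\{0,x\}$. Theorem \ref{thmA} with $(y,z)=(t,0)$ expands it in the functions $\widetilde{\Lp}^{\star}_{\cA_n,\Bbbk'}(t)$. These are linearly independent by Proposition \ref{indep} below. Hence for $n=1$ this is the expansion obtained by solving \eqref{SS2} recursively.
\end{example}

\begin{example}
For $n=1$, $W=[1,x][1/x,1]$ and $(y,z)=(t,1)$, Theorem \ref{thmA} gives
\[
\Lp_{\cA,1}(t)^2=2t^{\bp}\bigl(\widetilde{\Lp}_{\cA,(1,1)}(t)+\widetilde{\Lp}_{\cA,(1,1)}(1/t)\bigr).
\]
This is a form of Mirimanoff's congruence (see \cite{MT}).
\end{example}

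\section{Completeness of the functional equations}\label{s:complete}

\subsection{Generators of the relations and a basis}

\begin{theorem}\label{thmB}
Let $k$ be a field, $K=k(t_1,\dots,t_d)$, and $\overline K$ an algebraic closure of $K$. Let $\mathcal I$ be the ideal of $\cP(\overline K)$ generated by the trivial relations, all elements \eqref{eq:E}, and the kernel of $L$ on $\cP(k)$. Then $W\in\cP(K)$ satisfies $L(W)=0$ in $\cA_n(K)$ if and only if $W\in\mathcal I$.
\end{theorem}

Next we consider FMPs on $M_{0,d+3}$. Put $Z_d:=\{\infty,0,1,t_1,\dots,t_d\}$. Let $\Gamma_d$ be the multiplicative group generated by the differences of distinct finite points of $Z_d$. For distinct $a,b\in Z_d$, put $\mu_{a,b}(X):=(X-b)/(X-a)$, where the numerator is omitted if $b=\infty$ and the denominator if $a=\infty$. We call a tuple {\em $d$-admissible} if it has the form
\[
(\varepsilon\mu_{a,b}(c_0),\dots,\varepsilon\mu_{a,b}(c_r)),\qquad\varepsilon\in\Gamma_d,\quad c_i\in Z_d\setminus\{a\}.
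\]
Let $\cR_d\subset\cA_n(\Q(t_1,\dots,t_d))$ be the $\Q[\bp]$-algebra generated by the FMPs of all $d$-admissible tuples. It contains the shuffle FMPs of \cite{SS} with arguments in $\{0,1,t_1,\dots,t_d\}$, and their transforms by all permutations of the marked points. The algebra $\cR_0$ is generated by $\bp$ and the FMZVs.

\begin{theorem}\label{thmC}
The elements $t_1^{\bp},\dots,t_d^{\bp}$ are algebraically independent over $\cR_0$. The algebra $\cR_d$ is a free module over
\[
\cR_0\bigl[t_1^{\bp},\dots,t_d^{\bp},\ (c^{\bp}-c'^{\,\bp})^{-1}:c\neq c'\in Z_d\setminus\{\infty\}\bigr].
\]
A basis consists of the products $\beta_1\cdots\beta_d$, where
\[
\beta_j\in\{1\}\cup\{L(c_1,\dots,c_r,t_j):r\geq1,\ c_i\in Z_{j-1}\setminus\{\infty\},\ c_1\neq0\}.
\]
All relations among the generators of $\cR_d$ follow from the trivial relations, the relations among the generators of $\cR_0$, and the cases of Theorem $\ref{thmA}$ in which $W$ is a product of at most two words with entries of degree at most one.
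\end{theorem}

\subsection{Linear independence}\label{ss:indep}
We use an algebraic form of the independence of iterated integrals. The argument is of a standard type (cf.\ \cite{DDMS}).

Let $E$ be a field with derivations $D_1,\dots,D_d$ and elements $t_j$ such that $D_it_j=\delta_{i,j}$. Put $\dd\phi:=\sum_i(D_i\phi)\,\dd t_i$ and $C:=\ker\dd$. The $t_j$ are algebraically independent over $C$. Let $F$ be the algebraic closure of $C(t_1,\dots,t_d)$ in $E$, so that $\dd$ restricts to the universal derivation $F\to\Omega_{F/C}$. Let $V\subset\Omega_{F/C}$ be a $\Q$-space spanned by logarithmic differentials, with basis $(\omega_\nu)$. Put
\begin{equation}\label{eq:U}
U_{-1}:=0,\qquad U_w:=\Bigl\{\phi:\dd\phi\in\sum_\nu U_{w-1}\omega_\nu\Bigr\},\qquad U:=\bigcup_wU_w.
\end{equation}

\begin{lemma}\label{chen}
If $\sum_\nu\phi_\nu\omega_\nu=0$ with $\phi_\nu\in U$, then all $\phi_\nu$ vanish.
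\end{lemma}

\begin{proof}
We use the following result of Rosenlicht \cite[Proposition 4]{Ro}. If $\gamma_i\in C$ are linearly independent over $\Q$, $g_i\in F^\times$, $h\in F$ and $\sum\gamma_i\dlog g_i=\dd h$, then all $\dd g_i$ vanish. Expanding coefficients in a $\Q$-basis of $C$, we deduce that
\begin{equation}\label{eq:ros}
\sum_\nu\gamma_\nu\omega_\nu\in\dd F\ \text{ with }\gamma_\nu\in C\quad\text{implies}\quad\gamma_\nu=0\ \text{ for all }\nu.
\end{equation}
In particular, the $\omega_\nu$ are linearly independent over $C$. It therefore suffices to show that $F\otimes_CU_w\to E$ is injective for all $w$. This is clear for $w=0$.

Suppose that it holds for $w-1$ and fails for $w$. Take a shortest relation $\sum g_i\chi_i\in FU_{w-1}$, where $g_i\in F$, $g_1=1$, and the $\chi_i\in U_w$ are $C$-independent modulo $U_{w-1}$. Applying $D_j$ gives a shorter relation, so all $g_i$ lie in $C$. Thus $\phi=\sum g_i\chi_i$ lies in $U_w\cap FU_{w-1}$ but not in $U_{w-1}$.

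Let $(\psi_l)$ be a $C$-basis of $U_{w-1}$ modulo $U_{w-2}$. Write $\phi\equiv\sum h_l\psi_l$ modulo $FU_{w-2}$. Write $\dd\phi=\sum\phi_\nu\omega_\nu$ with $\phi_\nu\equiv\sum_l\gamma_{\nu l}\psi_l$ modulo $U_{w-2}$. By the case $w-1$, we may compare the coefficients of $\psi_l$, and we get $\dd h_l=\sum_\nu\gamma_{\nu l}\omega_\nu$. By \eqref{eq:ros}, all $\phi_\nu$ lie in $U_{w-2}$. Hence $\phi\in U_{w-1}$, a contradiction.
\end{proof}

Let $T(V)=\bigoplus_wV^{\otimes w}$ be the shuffle algebra. By Lemma \ref{chen}, we can define $\Delta\colon U\to U\otimes_{\Q}T(V)$ recursively by
\begin{equation}\label{eq:Delta}
\Delta\phi:=\phi\otimes1+\sum_\nu\Delta\phi_\nu\otimes\omega_\nu\qquad\Bigl(\dd\phi=\sum_\nu\phi_\nu\omega_\nu\Bigr).
\end{equation}
It is a ring homomorphism by the Leibniz rule. Its component $\Delta_w$ of degree $w$ maps $U_w$ to $U_0\otimes V^{\otimes w}$, with kernel $U_{w-1}$.

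\begin{proposition}\label{indep}
Let $k$ be a field. Each of the following families in $\cA_n(k(x))$ is linearly independent over $\cA_n(k)$.
\begin{enumerate}
\item[(i)] The elements $x^{j\bp}$ and $x^{j\bp}L(c_1,\dots,c_r,x)$, where $j\geq0$, $r\geq1$, $c_i\in k$ and $c_1\neq0$.
\item[(ii)] The elements $1$ and $L_a(\bc,x)$, where $a\in k$ and $\bc$ is a possibly empty sequence in $\PP^1(k)\setminus\{a\}$ which does not begin with $\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{ring} (i) and induction on $n$, we may assume that $n=1$. Let $E$ be a localization of $\cA(k(x))$ at a minimal prime, with the derivation $\dd/\dd x$. Its constants $C$ contain the image of $\cA(k)[x^{\bp}]$. Let $V$ be spanned by the forms $\omega_c=\dd x/(x-c)$ with $c\in k$. By Lemma \ref{diff}, we have $L(c_1,\dots,c_r,x)\in U_r$ and
\[
\Delta_rL(c_1,\dots,c_r,x)=\bigl((x-c_1)^{\bp}\otimes\omega_{c_1}-x^{\bp}\otimes\omega_0\bigr)\otimes\omega_{c_2}\otimes\cdots\otimes\omega_{c_r}.
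\]
Since $(x-c_1)^{\bp}$ is a unit, these tensors with $c_1\neq0$ are linearly independent over $C$. Hence so are $1$ and the $L(c_1,\dots,c_r,x)$. By Lemma \ref{ring} (iii), they are linearly independent over $\cA(k)[x^{\bp}]$. The powers $x^{j\bp}$ are linearly independent over $\cA(k)$, as one sees in each component.

(ii) Each component of $L_a(\bc,x)$ is a polynomial in $\xi_a$ without constant term. By the uniqueness of partial fractions, a relation splits into its constant term and one relation for each $a$. Now apply (i) with the variable $\xi_a$.
\end{proof}

\subsection{Proofs of Theorem \ref{thmB} and Theorem \ref{thmC}}

\begin{proof}[Proof of Theorem $\ref{thmB}$]
If $W\in\mathcal I$, then $L(W)=0$ by Theorem \ref{thmA} and Lemma \ref{ring} (ii). We prove the converse by induction on $d$. The case $d=0$ holds by the definition of $\mathcal I$.

Let $d\geq1$, $K'=k(t_1,\dots,t_{d-1})$ and $t=t_d$. A word $[g]$ with $g\neq0$ is invertible modulo the trivial relations. By Lemma \ref{simplify}, we may therefore assume that $W=W'(t)$, where $W'\in\cP(K'(x))$ is simple and its poles are positive integers. Since $\cE(W';t,0)\in\mathcal I$, we have
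\begin{equation}\label{eq:normal}
W\equiv W'(0)+\sum_{a,\bc}\bigl([\bc,t]_a-[\bc,0]_a\bigr)\,\rho_a\partial_{\bc}W'\pmod{\mathcal I}.
\end{equation}
Only sequences $\bc$ in $\PP^1(\overline{K'})$ contribute. Those beginning with $\infty$ may be omitted by a trivial relation, because $\xi_a(\infty)=0$.

The points $c_i$ need not be rational over $K'$. However, $\partial_c$ only deletes entries and multiplies by elements of $\Z[\bp]$, so it preserves $\cP(K'(x))$. As $a$ is an integer, all coefficients $\rho_a\partial_{\bc}W'$ lie in $\cP(K')$. So does $W'(0)$.

Apply $L$ to \eqref{eq:normal}, and use Proposition \ref{indep} (ii) over $\overline{K'}$. We get $L(\rho_a\partial_{\bc}W')=0$ for all remaining $(a,\bc)$, and then $L(W'(0))=0$. By the induction hypothesis, these elements of $\cP(K')$ lie in $\mathcal I$. Hence $W\in\mathcal I$.
\end{proof}

The proof produces from $W$ finitely many elements of $\cP(k)$, and $L(W)$ vanishes if and only if $L$ vanishes on all of them.

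\begin{proof}[Proof of Theorem $\ref{thmC}$]
The independence assertions follow by clearing denominators and applying Proposition \ref{indep} (i) to $t_d,\dots,t_1$ in turn. We prove by induction on $d$ that the proposed basis spans. Put $t=t_d$ and $Z=Z_{d-1}$.

For finite $c\in Z$, the relation $\cE([x-c];t,c)$ gives
\[
(t-c)^{\bp}\equiv t^{\bp}-c^{\bp}\pmod{\bp\cR_d}.
\]
Since $\bp$ is nilpotent, $t^{\bp}-c^{\bp}$ is a unit of $\cR_d$. Let $\cN\subset\cR_d$ be the span of the elements $\beta_d$ over $\cR_{d-1}[t^{\bp},(t^{\bp}-c^{\bp})^{-1}:c\in Z\setminus\{\infty\}]$. Put $\cN'=\cN+\bp\cR_d$. This module is stable under multiplication by $\varepsilon^{\bp}$ for $\varepsilon\in\Gamma_d$. By the nilpotence of $\bp$, it suffices to show that $\cN'=\cR_d$.

We call a simple product $W$ {\em good} if it has the following three properties. All zeros and poles of its non-zero entries, and of the non-zero differences of entries within a factor, lie in $Z$. For each pole $a$, the factors of $\rho_aW$ are $(d-1)$-admissible. For some $z\in Z$ which is not a pole, the factors of $W(z)$ are $(d-1)$-admissible. Subtuples of admissible tuples are admissible. So for good $W$, the relation $\cE(W;t,z)$ gives
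\begin{equation}\label{eq:good}
L(W(t))\in\cR_{d-1}+\sum_{a,\bc}\cR_{d-1}L_a(\bc,t),
\end{equation}
where $a$ runs over the poles of $W$ and $\bc$ over the sequences in $Z\setminus\{a\}$.

First we show that all these $L_a(\bc,t)$ lie in $\cN'$. This is clear for $a=\infty$. For finite $a$, consider
\[
W=[(x-a)\xi_a(c_1),\dots,(x-a)\xi_a(c_r),1].
\]
It is good with $z=a$, and it has no pole other than $\infty$. Hence $L_a(\bc,t)=(t-a)^{-\bp}L(W(t))$ lies in $\cN'$. By \eqref{eq:good}, we now have $L(W(t))\in\cN'$ for every good $W$.

Next we show that $\cN'$ contains the generators of $\cR_d$. We may assume that $\varepsilon=1$. Replace $t$ by $x$ in $[\mu_{a,b}(c_0),\dots,\mu_{a,b}(c_r)]$. The resulting word is simple. It has the first property, because its non-zero entries and their differences are, up to sign, products of differences of marked points and their inverses. For the other two properties there are three cases.
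\begin{itemize}
\item Let $a,b\in Z$. The only possible pole is $a$. The entries of $\rho_aW$ are $0$ or one fixed element of $\Gamma_{d-1}$. Take $z=b$.
\item Let $b=t$. The only possible pole is $\infty$. The entries of $\rho_\infty W$ are $0$ or $-\xi_a(c_i)$ if $a\neq\infty$, and $0$ or $-1$ if $a=\infty$. Take $z\in\{0,1\}\setminus\{a\}$.
\item Let $a=t$. The poles are among the finite $c_i$. At such a pole $c$, the entries of $\rho_cW$ are $0$ or one fixed element of $\Gamma_{d-1}$. Take $z=\infty$, where all entries are $0$ or $1$.
\end{itemize}

Finally, the product $W=[c_1,\dots,c_r,x][c'_1/x,\dots,c'_s/x,1]$ with finite $c_i,c_j'\in Z$ is good with $z=1$. Since $L(W(t))=t^{-\bp}L(\bc,t)L(\bc',t)$, the module $\cN'$ is a ring. Therefore $\cN'=\cR_d$.

This spanning argument used only the relations listed in the theorem, and all words occurring in them were $d$-admissible. So it applies equally to the algebra presented by the $d$-admissible words and these relations. That algebra is spanned by elements whose images in $\cR_d$ are independent. Hence it is isomorphic to $\cR_d$.
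\end{proof}

\section{Relation between FMPs and the usual multiple polylogarithms}\label{s:symbol}

\subsection{Symbols}
In this section $n=1$, and $K$ is any finitely generated field over $\Q$, with transcendence basis $t_1,\dots,t_d$. Let $\cF_w\subset\cA(K)$ be the $\cA$-span of the products of FMPs of total weight at most $w$. Put $\cF_{-1}=0$ and $\cF=\bigcup_w\cF_w$.

Let $V\subset\Omega_{K/\Q}$ be the $\Q$-span of the forms $\br f:=\dlog f$, and put $\br0=\br\infty=0$. For $u_1,\dots,u_r\in K$ and $u_0,u_{r+1}\in\PP^1(K)$, the symbol of the usual iterated integral is defined by $I(u_0;;u_1)=1$ and
\[
I(u_0;u_1,\dots,u_r;u_{r+1})=\sum_{i=1}^rI(u_0;\dots,\widehat{u_i},\dots;u_{r+1})\otimes\bigl(\br{u_{i+1}-u_i}-\br{u_i-u_{i-1}}\bigr).
\]
These symbols satisfy the shuffle product formula and the path composition formula, and $I(a;\bv;a)=0$ for non-empty $\bv$. These standard facts (cf.\ \cite{G2}) follow from the recursion by induction, also for infinite end points. Let $\cH\subset T(V)$ be the graded $\Q$-algebra generated by all these symbols.

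Following \eqref{eq:diff}, we define the {\em symbol} $\sigma(\bu)\in K\otimes V^{\otimes r}$ of $L(\bu)$ by $\sigma(u_0)=u_0$ and
\[
\sigma(\bu)=\sum_{j=1}^r\bigl(\sigma(\bu^{(j-1)})-\sigma(\bu^{(j)})\bigr)\otimes\br{u_j-u_{j-1}}-\sigma(\bu^{(0)})\otimes\br{u_1}+\sigma(\bu^{(r)})\otimes\br{u_{r-1}}.
\]
Let $\cB\subset K\otimes T(V)$ be the graded $K$-algebra generated by the $\sigma(\bu)$. All tensor products are over $\Q$.

\begin{theorem}\label{thmD}
\begin{enumerate}
\item[(i)] The algebra $K\otimes\cH$ is the polynomial ring over $\cB$ in the variables $\br{t_1},\dots,\br{t_d}$.
\item[(ii)] The assignment $L(\bu)\mapsto\sigma(\bu)$ defines an isomorphism of graded $\cA$-algebras
\[
\bigoplus_{w\geq0}\cF_w/\cF_{w-1}\xrightarrow{\ \sim\ }\cA\otimes\cB.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $w\geq2$, $f_i\in K\setminus\{0,1\}$ and $q_i\in\Q$. Then $\sum_iq_i(1-f_i)^{-\bp}\Lp_{\cA,w}(f_i)$ vanishes modulo products in $\cF_w/\cF_{w-1}$ if and only if the symbol of $\sum_iq_i\mathrm{Li}_w(f_i)$ vanishes modulo products in $\cH$. Here a product means a product of two elements of positive weight.
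\end{corollary}

\begin{proof}
The symbol of $\Lp_{\cA,w}(f)=L(1,\{0\}^{w-1},f)$ is
\[
\bigl((f-1)\otimes\br{1-f}-f\otimes\br f\bigr)\otimes\br f^{\otimes(w-1)}.
\]
Modulo products, this is $1-f$ times the symbol $-\br{1-f}\otimes\br f^{\otimes(w-1)}$ of $\mathrm{Li}_w(f)$. By Theorem \ref{thmD} (i), $\cB$ and $K\otimes\cH$ have the same indecomposable quotient in weight $w$. Now apply Theorem \ref{thmD} (ii).
\end{proof}

For example, $\Lp_{\cA,2}(f)/(1-f)^{\bp}$ satisfies the five-term relation modulo products and lower weight. This normalization also occurs in Besser's comparison with $p$-adic polylogarithms \cite{Be}.

\subsection{Proof of Theorem \ref{thmD}}
Put $D_i=\partial/\partial t_i$, and define $U_w\subset\cA(K)$ by \eqref{eq:U}. Lemma \ref{chen} holds in $\cA(K)$, since it holds in each field of Lemma \ref{ring} (iii). So $\Delta$ is defined by \eqref{eq:Delta} and has the properties stated there. By Lemma \ref{diff}, we have $\cF_w\subset U_w$.

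\begin{lemma}\label{const}
We have $\cF\cap U_0=\cF_0$, and $\lambda\otimes f\mapsto\lambda f^{\bp}$ is an isomorphism $\cA\otimes K\to\cF_0$.
\end{lemma}

\begin{proof}
Let $X$ be a smooth projective model of $K$ over some $\Z[1/N]$, with fibers $X_p$. Let $\phi=(\phi_p)_p\in\cF$. Since $L_p$ has degree $p$, there is an effective divisor $Y$ on $X$ such that $\phi_p\in H^0(X_p,\mathcal O(pY))$ for almost all $p$. If $\dd\phi=0$, then $\phi_p=g_p^p$ for a unique $g_p\in H^0(X_p,\mathcal O(Y))$. For almost all $p$, a $\Q$-basis $(h_j)$ of $H^0(X_{\Q},\mathcal O(Y))$ reduces to an $\mathbb F_p$-basis of this space. Hence $\phi=\sum\lambda_jh_j^{\bp}$ with unique $\lambda_j\in\cA$. As $Y$ may be taken arbitrarily large, both assertions follow.
\end{proof}

We identify $\cF_0$ with $\cA\otimes K$. Then $\Delta_rL(\bu)=\sigma(\bu)$. For a non-empty subset $A=\{j_0<\cdots<j_m\}$ of $\{0,\dots,r\}$, let $\bu_A$ be the corresponding subtuple, and put
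\[
I_A(\bu):=I(\infty;u_0,\dots;u_{j_0})\,I(u_{j_0};\dots;u_{j_1})\cdots I(u_{j_m};\dots,u_r;\infty).
\]
For a function $\Phi$ on tuples, put $\Phi^\flat(u_0):=\Phi(u_0)-\Phi(0)$ and
\[
\Phi^\flat(c,\bv,y):=\Phi(c,\bv,y)-\Phi(0,\bv,y)-\Phi(c,\bv,0)+\Phi(0,\bv,0).
\]

\begin{lemma}\label{coaction}
Put $\Phi(\bu):=\sum_AL(\bu_A)\otimes I_A(\bu)$. Then $\Delta L(\bu)=\Phi^\flat(\bu)$. In particular, $\Delta\cF\subset\cF\otimes\cH$, and $\sigma=G^\flat$ with $G(\bu):=\sum_ju_j\otimes I_{\{j\}}(\bu)$.
\end{lemma}

\begin{proof}
The recursion for $I$ gives
\begin{equation}\label{eq:Phi}
\Phi(\bu)=L(\bu)\otimes1+\sum_{j=1}^r\bigl(\Phi(\bu^{(j-1)})-\Phi(\bu^{(j)})\bigr)\otimes\br{u_j-u_{j-1}}.
\end{equation}
Apply $\flat$, and note that $L^\flat=L$. We obtain the same recursion for $\Phi^\flat$ with two extra terms if $r\geq1$. They are $-\Phi^\flat(\bu^{(0)})\otimes\br{u_1}$, which comes from $j=1$, and $\Phi^\flat(\bu^{(r)})\otimes\br{u_{r-1}}$, which comes from $j=r$. By \eqref{eq:diff}, this is the recursion for $\Delta L(\bu)$. The formula for $\sigma$ is the component of degree $r$.
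\end{proof}

The sum $G$ has the shape of the symmetric multiple polylogarithms in \cite{Ka}. We define $K$-linear derivations $\theta_i$ of the shuffle algebra $K\otimes T(V)$ by $\theta_i(1)=0$ and
\[
\theta_i(g\otimes\br f\otimes\eta):=(gD_if/f)\otimes\eta.
\]

\begin{lemma}\label{cartier}
If $\phi\in\cF\cap U_w$, then $\Delta_w\phi$ lies in $\cA\otimes K\otimes\cH$ and is killed by all $\theta_i$. In particular, $\cB\subset K\otimes\cH$ and $\theta_i\cB=0$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas \ref{const} and \ref{coaction}. By \eqref{eq:Delta}, it suffices to prove the second for $w=1$. Write $\dd\phi=\sum\gamma_j\br{f_j}$ with $\gamma_j\in U_0$. We may compute in $R/pR$ with $R$ \'etale over $\Z[t_1,\dots,t_d]$. There we have $D_i^p=0$, and Jacobson's identity $D_i^{p-1}(D_if/f)=-(D_if/f)^p$ holds for units $f$. Applying $D_i^{p-1}$ to $D_i\phi$ in each component gives $\sum\gamma_j(D_if_j/f_j)^{\bp}=0$, as required.
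\end{proof}

\begin{proof}[Proof of Theorem $\ref{thmD}$]
(i) Let $\cB'\subset K\otimes\cH$ be generated by $\cB$ and the $\br{t_i}$. We show by induction on $r$ that $\cB'$ contains $\cH_r$.

In weight one we argue as for the infinitesimal dilogarithm (cf.\ \cite{EG}). Put $\kappa(u)=u\otimes\br u$. Then $\kappa$ satisfies the Leibniz rule, and
\[
\sigma(u_0,u_1)=\kappa(u_1-u_0)-\kappa(u_1)+\kappa(u_0).
\]
So $\kappa$ induces a derivation $K\to(K\otimes V)/\cB'_1$. It vanishes on the $t_i$, and hence is zero. Thus $\cB_1'=K\otimes V$.

Let $r\geq2$, and write $\equiv$ for congruence modulo $\cB'_r$. By induction, all products are congruent to $0$. Put $J(\bv,y):=I(\infty;\bv;y)$. Path composition gives $I(a;\bv;b)\equiv J(\bv,b)-J(\bv,a)$. So it suffices to show that $J(\bu)\equiv0$ for $\bu\in K^{r+1}$.

The sum $\sum_jI_{\{j\}}(\bu)$ equals $1$ in weight $0$. In positive weight it satisfies \eqref{eq:Phi} without the first term, and hence vanishes. Its terms with $0<j<r$ are products. This gives the cyclic symmetry of Goncharov's correlators,
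\[
J(u_0,\dots,u_r)\equiv J(u_1,\dots,u_r,u_0),
\]
and also $G(\bu)\equiv(u_r-u_0)J(\bu)$. Since $G^\flat=\sigma\equiv0$, we obtain
\begin{equation}\label{eq:J}
(y-c)J(c,\bv,y)-yJ(0,\bv,y)\equiv-cJ(c,\bv,0).
\end{equation}

We now use induction on the number $N$ of non-zero entries of $\bu$. If $N=0$, then $J(\bu)=0$. Otherwise we may assume by cyclic symmetry that the last entry $y$ is non-zero. Regard $J(\,\cdot\,,y)$ as a $K$-linear function of monomials of length $r$ in non-commuting letters $e_c$ $(c\in K)$. On non-trivial shuffle products it is congruent to $0$. For $c\neq0,y$, put $\eta_c=(y-c)e_c-ye_0$. Then $e_{u_0}\cdots e_{u_{r-1}}$ is a combination of monomials in $e_0$, $e_y$ and the $\eta_c$, each with at most $N-1$ letters other than $e_0$.

A monomial in $e_0$ and $e_y$ gives a multiple of $\br y^{\otimes r}$, which is a product. A monomial containing some $\eta_c$ is, modulo shuffle products, a combination of its rearrangements which begin with $\eta_c$. On these, \eqref{eq:J} expresses $J(\,\cdot\,,y)$ by values of $J$ at tuples with at most $N-1$ non-zero entries. Hence $J(\bu)\equiv0$, and $\cB'=K\otimes\cH$.

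The derivations $t_i\theta_i$ kill $\cB$ and send $\br{t_j}$ to $\delta_{i,j}$. Therefore the $\br{t_j}$ are algebraically independent over $\cB$, which proves (i). It also follows that $\cB$ is the common kernel of the $\theta_i$ in $K\otimes\cH$.

(ii) The maps $\Delta_w\colon\cF_w\to\cA\otimes\cB_w$ are surjective and compatible with products. The kernel of $\Delta_w$ is $\cF_w\cap U_{w-1}$. It remains to show that $\cF\cap U_m=\cF_m$ for all $m$. We use induction on $m$, starting from $m=-1$. Let $\phi\in\cF\cap U_m$. By Lemma \ref{cartier} and the description of $\cB$ as a common kernel, $\Delta_m\phi$ lies in $\cA\otimes\cB_m$. So there is $\psi\in\cF_m$ with $\Delta_m\psi=\Delta_m\phi$. Then $\phi-\psi\in\cF\cap U_{m-1}=\cF_{m-1}$, and hence $\phi\in\cF_m$.
\end{proof}

\end{document}
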